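\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[round]{natbib}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\Z{\mathbb Z}
\newcommand\PP{\mathbb P}
\newcommand\EE{\mathbb E}
\newcommand\bigo{\mathcal O}
\newcommand\norm[1]{\lVert#1\rVert}
\newcommand\Ext{\mathsf{Ext}}
\let\epsilon\varepsilon

\title{Linear-time exact sampling beyond anticipated rejection:\\
mutually avoiding and self-avoiding walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Anticipated rejection samples a process conditioned to survive for $n$ steps.
When the survival probability decays like $n^{-\alpha}$, its complexity is
linear only for $\alpha<1$. We give an exact algorithm with linear average
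complexity for every $\alpha$, under a sharp condition that compares the best
states of the process with the typical ones. It samples in linear time any
fixed number of mutually avoiding random walks in any dimension $d\ge2$, as
well as centred walks in convex cones. Using the same basic operation, we show
that uniform self-avoiding walks on $\Z^d$ can be sampled exactly in linear
average time for all $d\ge5$.
\end{abstract}

\section{Introduction}

How long does it take to sample, exactly, a random process conditioned to
survive for $n$ steps? The simplest method is \emph{anticipated rejection}: run
the process and start again whenever it dies. \citet{BPS} found that this takes
linear time for Motzkin prefixes. \citet{BS} explained the phenomenon and
located its boundary. If the survival probability is asymptotic to
$c\,n^{-\alpha}$, the cost has order $n$ for $\alpha<1$, order $n\log n$ for
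$\alpha=1$, and order $n^\alpha$ for $\alpha>1$.

Many of the models they consider lie on the wrong side of this boundary. For
walks in a narrow cone, $\alpha$ is arbitrarily large. For $k$ mutually
avoiding walks in the plane, the relevant exponent is $\alpha=(4k^2-1)/24$
\citep{LSW}, which exceeds~$1$ as soon as $k\ge3$. Some cone models can be
sampled through bijections or half-plane models \citep{BFR,LMP}, but we know of
no such structure when the walks create their own obstacles.

The self-avoiding walk is further out of reach, since its survival probability
is exponentially small. The classical exact method for it is
\emph{dimerization} \citep{Alex}: sample two halves recursively, and discard
both if they meet. In dimension $d\ge5$ there are $\sim A\mu^n$ walks of length
$n$, with $A>1$ \citep{HS}, and dimerization costs $n^{1+\log_2A+o(1)}$
\citep[see][]{MS,Sokal}. To our knowledge, this is the best bound proved so
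far. The Markov chain of \citet{RS} gives almost uniform walks in polynomial
time.

In this paper, we obtain exact samplers of linear average complexity for all
these models: cones, mutually avoiding walks, and self-avoiding walks in
dimension $d\ge5$. Our first main result (Theorem~\ref{thm:main}) treats the
process as a black box, whose states can be stored and resumed. It places no
restriction on $\alpha$, and the algorithm is not told the survival
probabilities. Our second main result (Theorem~\ref{thm:saw}) concerns the
self-avoiding walk.

Both rest on one operation, which we call \emph{amplification}: multiplying all
the output probabilities of a procedure by a common factor, which may
exceed~$1$. It is built from a Bernoulli factory \citep{KO,NP}, and we use the
one of \citet{Huber16}. \citet{LDL} have already used Bernoulli factories to
sample conditioned processes exactly. They go through the regeneration of a
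particle Markov chain, and obtain a cost $\bigo(n^2)$ under regularity
assumptions; see also \citet{ACDR}. Resuming a process from stored states is
the principle of backtracking and splitting methods \citep{SJ,AV,Grass}, whose
output is approximate or weighted. For general black boxes with approximate
counts, \citet{GMR} prove a near-quadratic lower bound. Our two algorithms use
additional structure: the first, that a polynomial tail has only
$\bigo(\log n)$ scales; the second, that distant parts of a self-avoiding walk
can be generated separately.

Complexities are average running times on a machine with words of
$\bigo(\log n)$ bits and a source of random bits. Each algorithm uses finitely
many constants that depend on the model but not on~$n$. We prove that suitable
values exist; we do not compute or optimize them.

Section~\ref{sec:main} introduces amplification, proves the black-box theorem
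and shows that its hypothesis is sharp. Section~\ref{sec:saw} treats the
self-avoiding walk. In Section~\ref{sec:appl}, we apply the black-box theorem
to cones and to mutually avoiding walks.

\section{The amplified rejection algorithm}
\label{sec:main}

A \emph{program} is a Markov chain $X_0,\dotsc,X_K$ on a countable set, with
$X_0$ fixed, which may be killed. Its \emph{stage}~$j$ takes a state of
\emph{level}~$j$, and either produces a state of level $j+1$ or dies. We may
execute a stage several times from a stored state, with fresh randomness; the
cost of a stage includes copying that state. Let $F_j$ be the probability of
reaching level~$j$, and let $h_{j,l}(x)$ be the probability of reaching
level~$l$ from the state $x$ of level~$j$.

\begin{theorem}\label{thm:main}
Let $\kappa\ge1$ and $1\le\theta<\lambda$. Assume that stage $j$ costs
$\bigo(\lambda^j)$ and that, for all $j<l\le K$ and all states $x$ of
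level~$j$:
\begin{equation}\label{hyp}
F_{j+1}\ge\frac{F_j}{\kappa},\qquad\qquad
h_{j,l}(x)\le\kappa\,\theta^{\,l-j}\,\frac{F_l}{F_j}.
\end{equation}
Then an algorithm that is given only $\kappa$, $\theta$, $\lambda$ and $K$
samples exactly the run $(X_0,\dotsc,X_K)$ conditioned on survival, in average
time $\bigo(\lambda^K)$.
\end{theorem}

Thus conditioning costs only a constant factor over the bound for a single
successful run. Since $F_l/F_j$ is the mean of $h_{j,l}(X_j)$ given that
level~$j$ is reached, the second condition in \eqref{hyp} limits the advantage
of the best state over a typical one.

To compare with anticipated rejection, consider a process whose steps take
constant time and whose state at time $t$ can be copied in time $\bigo(t)$. Let
$F(t)$ be its survival probability. Assume that there is a constant $C\ge1$
such that, for $1\le t\le t'\le n$ and every state $x$ at time~$t$:
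\begin{equation}\label{power}
C^{-1}t^{-\alpha}\le F(t)\le C\,t^{-\alpha},\qquad\quad
\PP_x(\text{alive at time }t')\le C\,(t/t')^{\beta}.
\end{equation}
Place the levels at the times $0,2,4,\dotsc,2^{K-1},n$, where
$K=\lfloor\log_2n\rfloor$. Theorem~\ref{thm:main}, with $\lambda=2$ and
$\theta=\max(1,2^{\alpha-\beta})$, gives the following.

\begin{corollary}\label{cor:power}
If \eqref{power} holds with $\beta>\alpha-1$, the process conditioned to
survive until time $n$ can be sampled exactly in average time $\bigo(n)$.
\end{corollary}

The second condition in \eqref{power} always holds with $\beta=0$, and this
gives back the range $\alpha<1$ of Bacher and Sportiello. We show in
Section~\ref{sec:sharp} that the threshold $\alpha-1$ cannot be improved.

\subsection{Amplification}

A \emph{trial} is a randomized procedure that either returns an object or
fails. Suppose that we can run a trial, which returns each $y$ with probability
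$\nu(y)$, and flip a coin, which shows heads with probability $s>0$. Neither
$\nu$ nor $s$ is known. Given a rational $\gamma>0$, to \emph{amplify the trial
by the factor $\gamma/s$} is to simulate a trial that returns each $y$ with
probability $\gamma\nu(y)/s$. We write $p=\sum_y\nu(y)$ and $\xi=\gamma p/s$.

\begin{lemma}\label{lem:amp}
Amplification is possible with the following average costs.
\begin{enumerate}
\item[(i)] If $\xi\le1-\epsilon$ for a known $\epsilon>0$: at most
$76\gamma/(\epsilon s)$ trials and $76/(\epsilon s)$ flips.
\item[(ii)] If $\xi\le M$ for a known $M\le1/2$: at most $(1+608M)\,\gamma/s$
trials and $305/s$ flips.
\end{enumerate}
\end{lemma}

What matters in (ii) is that the factor $1+608M$ tends to $1$ with $M$, so that
many amplifications can be nested. For a known factor, a bound of this type is
due to \citet{Huber17}. The race used below appears there and in \citet{DHKN}.

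\begin{proof}
We first construct a coin of bias $\xi$. In a \emph{race}, we repeatedly run
the trial (with probability $\gamma/(1+\gamma)$) or flip the coin (otherwise),
until the trial succeeds or the coin shows heads. The race is won in the first
case, which has probability $q=\xi/(1+\xi)$. On average, it uses
$\gamma/(s+\gamma p)\le\gamma/s$ trials and at most $1/s$ flips.

By Theorem~1 of \citet{Huber16}, if $2q\le1-\epsilon'$, a coin of bias $2q$ can
be simulated with at most $19/\epsilon'$ coins of bias $q$ on average. In
case~(i) we may take $\epsilon'=\epsilon/2$. Draw $i\ge1$ with probability
$2^{-i}$, flip $i$ coins of bias $2q$, and answer heads if all of them show
heads. This uses at most $76/\epsilon$ races on average, and the bias is
$\sum_{i\ge1}q^i=\xi$.

In case (ii), run one race and answer heads if it is won. Otherwise, with
probability $4M^2$, flip two coins of bias $\xi/(2M)$ and answer heads if both
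show heads. These two coins are given by (i), with $\gamma/(2M)$ in place of
$\gamma$ and $\epsilon=1/2$. In all other cases, answer tails. The bias is
$(\xi+\xi^2)/(1+\xi)=\xi$. The average number of trials is at most
$\gamma/s+8M^2\cdot152\gamma/(2Ms)$, and that of flips is at most
$(1+8M^2\cdot152)/s$.

These constructions answer heads only after some trial has succeeded. In that
case we return the result of the first successful trial; otherwise we fail. All
decisions depend on the trials only through their success indicators. Given
these, the returned object has law $\nu/p$. Hence $y$ is returned with
probability $\xi\nu(y)/p=\gamma\nu(y)/s$.
\end{proof}

The decision to run a further trial depends only on the past. By Wald's
identity, average numbers of trials may therefore be multiplied by average
costs. We do so without further comment.

\subsection{The algorithm and its complexity}

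We need to compensate for the unknown losses $F_{j+1}/F_j$. A numerical
estimate would be wrong with positive probability, and this would destroy
exactness. We use instead a coin, whose bias is a deterministic number.

\begin{lemma}\label{lem:coin}
Under the assumptions of Theorem~\ref{thm:main}, fix $u>1$ with
$\theta u<\lambda$. For each $j<K$, we can flip in average time
$\bigo(\lambda^j)$ a coin whose bias $s_j$ satisfies
$u^{-1}\le s_jF_j/F_{j+1}\le u$.
\end{lemma}

\begin{proof}
We use a particle system, with a variance bound of a standard kind
\citep[compare][]{CDG}. Let $N$ be a large constant and
$N_i=\lceil N(\theta u)^{j-i}\rceil$. Generation~$0$ consists of $X_0$. For
$i=0,\dotsc,j$, execute stage $i$ independently $N_i$ times, each time from a
uniform member of generation~$i$; the surviving states form generation $i+1$.
The coin shows heads if generation $j$ is not empty and the first execution of
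stage $j$ survives. The cost is $\bigo(\sum_iN_i\lambda^i)=\bigo(\lambda^j)$.

Let $Z_i$ be the product of the surviving fractions in stages $0,\dotsc,i-1$,
with $Z_i=0$ after extinction. By symmetry, $s_j=\EE(Z_{j+1}/Z_j)$, where
$0/0=0$. Fix $l\le j+1$. For $i\le l$, let $W_i$ be $Z_i$ times the mean of
$h_{i,l}$ over generation~$i$, with $h_{l,l}=1$. Then $W_{i+1}$ is $Z_i/N_i$
times a sum of $N_i$ conditionally independent values of $h_{i+1,l}$, a death
counting as~$0$. Hence $(W_i)$ is a martingale from $W_0=F_l$ to $W_l=Z_l$. By
\eqref{hyp}, we have $h_{i+1,l}\le\kappa^2\theta^{j-i}F_l/F_i$. The conditional
variance of $W_{i+1}/F_l$ is therefore at most
\[
\frac{Z_iW_i\sup h_{i+1,l}}{N_iF_l^2}
\le\frac{\kappa^2u^{i-j}}{N}\cdot\frac{Z_i}{F_i}\cdot\frac{W_i}{F_l}.
\]
Let $V=\max_{l\le j+1}\EE\bigl((Z_l/F_l)^2\bigr)$. Sum over $i$, and use the
Cauchy--Schwarz inequality together with $\EE(W_i^2)\le\EE(Z_l^2)$. This gives
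\[
V\le1+\frac{\kappa^2u}{N(u-1)}\,V.
\]
Thus the variances of $Z_j/F_j$ and $Z_{j+1}/F_{j+1}$, which have mean~$1$,
tend to $0$ as $N\to\infty$, at a rate depending only on $\kappa$ and $u$. Since
$Z_{j+1}/Z_j\in[0,1]$ and $F_{j+1}/F_j\ge1/\kappa$, the lemma follows for $N$
large enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\kappa$ and $\theta$ are rational. Fix a rational
$u\in(1,2]$ with $\theta u^3<\lambda$, and let $\eta=(u-1)/608$. Set $H_K=1$
and, for $j<K$:
\[
M_j=\eta\,u^{j-K},\qquad\qquad
H_j=\frac\kappa\eta\,(\theta u^2)^{K-j}\,s_j\dotsm s_{K-1}.
\]
The ratio $H_{j+1}/H_j$ has the form $\gamma_j/s_j$, where $\gamma_j\le1$ is a
known rational. By \eqref{hyp} and Lemma~\ref{lem:coin}:
\begin{equation}\label{three}
h_{j,K}(x)\le M_jH_j,\qquad
\frac{H_jF_j}{F_K}\le\frac\kappa\eta(\theta u^3)^{K-j},\qquad
\prod_{j<K}(1+608M_j)\le e.
\end{equation}

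We define a trial $\Ext_j(x)$ for each state $x$ of level $j$. The trial
$\Ext_K(x)$ returns the empty sequence. For $j<K$, consider the following
trial:
\begin{quote}
Execute stage $j$ from $x$. If it produces a state $y$, call $\Ext_{j+1}(y)$.
If this returns a sequence $\omega$, return $y\omega$. In all other cases,
fail.
\end{quote}
Then $\Ext_j(x)$ is this trial amplified by the factor $H_{j+1}/H_j$, using
Lemma~\ref{lem:amp}(ii) with $M=M_j$. The algorithm calls $\Ext_0(X_0)$ until
it succeeds.

Let $\PP_x(\omega)$ be the probability that the program, started from $x$,
follows the sequence $\omega$ up to level $K$. We claim that $\Ext_j(x)$
returns $\omega$ with probability $\PP_x(\omega)/H_j$. This is true for $j=K$.
If it is true for $j+1$, the displayed trial returns $\omega$ with probability
$\PP_x(\omega)/H_{j+1}$. In Lemma~\ref{lem:amp} we then have
$\xi=h_{j,K}(x)/H_j\le M_j$, so the amplification is valid and the claim
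follows. For $j=0$, the claim shows that the algorithm is exact and that it
calls $\Ext_0$ on average $H_0/F_K$ times.

A call to $\Ext_j$ runs on average at most $(1+608M_j)H_{j+1}/H_j$ trials,
whatever its argument. By induction on $j$, the average total number of calls
to $\Ext_j(x)$ is thus at most
\[
\frac{H_j}{F_K}\,\PP(X_j=x)\prod_{i<j}(1+608M_i).
\]
Summing over $x$ and using \eqref{three}, we find
$\bigo\bigl((\theta u^3)^{K-j}\bigr)$ calls at level~$j$. As
$s_j\ge1/(\kappa u)$, each call makes $\bigo(1)$ trials and flips on average,
and costs $\bigo(\lambda^j)$ apart from its recursive calls. The total is
$\bigo\bigl(\sum_j(\theta u^3)^{K-j}\lambda^j\bigr)=\bigo(\lambda^K)$.
\end{proof}

\subsection{Sharpness of the condition}
\label{sec:sharp}

Call an algorithm \emph{black-box} if it accesses the process only by executing
steps from states it has already obtained, and outputs a run made of such
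states.

\begin{proposition}\label{prop:sharp}
Let a process satisfy \eqref{power} with $0\le\beta\le\alpha-1$. Consider a
black-box algorithm that is exact for all processes satisfying \eqref{power}
with $2C$ in place of $C$. On the given process, its average number of steps is
$\Omega(n\log n)$ if $\beta=\alpha-1$, and $\Omega(n^{\alpha-\beta})$
otherwise.
\end{proposition}

\begin{proof}
Fix $t\le n$, and let $N_t$ be the number of times the algorithm executes the
$t$-th step. Modify the process so that, with probability $\epsilon$, this step
leads to a new state. From there, the process passes only through new states
and survives until time $t'$ with probability $(t/t')^\beta$. For small
$\epsilon$, the modified process satisfies \eqref{power} with $2C$. The output
must then contain a new state with probability
$\epsilon(t/n)^\beta F(t-1)/F(n)+o(\epsilon)$.

Couple the executions on the two processes until a new state appears. The
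probability that this ever happens is at most $\epsilon\,\EE(N_t)$. Letting
$\epsilon\to0$, we get $\EE(N_t)\ge C^{-2}(n/t)^{\alpha-\beta}$. We conclude by
summing over~$t$.
\end{proof}

\section{The self-avoiding walk}
\label{sec:saw}

We view a nearest-neighbour walk on $\Z^d$ as a word over the $2d$ unit steps.
Let $\mathcal S_n$ be the set of self-avoiding words of length $n$, let
$c_n=|\mathcal S_n|$, and let $\mu=\lim c_n^{1/n}$.

\begin{theorem}\label{thm:saw}
For every $d\ge5$, there is an algorithm that takes $n$ as input and outputs an
exactly uniform element of $\mathcal S_n$ in average time $\bigo(n)$.
\end{theorem}

Dimerization is superlinear because the two halves are discarded with a
probability that does not tend to zero. To avoid this, we insert between them a
short walk, the \emph{connector}, which is cheap to resample. The probability
that a random connector works depends on the halves, but we show that it is
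close to a product of two weights, one for each half, and never exceeds this
product. We generate the halves already biased by these weights, and divide the
weights out by amplification. The halves are then almost never discarded.

We use the following known results, valid for all $d\ge5$. Let
$A_n=c_n\mu^{-n}$. Let $c_n(z)$ be the number of words of $\mathcal S_n$ with
displacement $z$, and let $G(z)=\sum_nc_n(z)\mu^{-n}$ and $B=\sum_zG(z)^2$.
\begin{itemize}
\item We have $A_n\ge1$ by submultiplicativity, and $A_n$ has a finite limit
$A$ \citep{HS}. We write $A_*=\sup_nA_n$.
\item We have $G(z)=\bigo(\norm z^{2-d})$ and $\sum_{z\ne0}G(z)^2<0.493$
\citep[Theorem~1.1 and Proposition~1.3]{Hara}. Thus $B<1.493$.
\item The series $\chi(t)=\sum_nc_nt^n$ satisfies $\chi^2\le B\,(t\chi)'$ for
$0<t<1/\mu$ \citep[Lemma~1.5.2]{MS}.
\end{itemize}
Letting $t\to1/\mu$ in the last inequality gives $A^2\le BA$, so that:
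\begin{equation}\label{A}
A<3/2.
\end{equation}
Finally, each attempt in dimerization succeeds with probability at least
$A_*^{-2}$. Dimerization therefore samples $\mathcal S_N$ exactly in average
time $\bigo(N^D)$, for some integer $D\ge1$. We use it for short walks.

\subsection{Connectors}

A \emph{polygon} is a nonempty word of displacement zero with no shorter such
factor. Every word that is not self-avoiding has a polygon as a factor. Let
$\pi_\ell$ be the number of polygons of length $\ell$. At least half of the
vertices of such a polygon are at distance $c\,\ell^{1/d}$ or more from its
origin, for some constant $c>0$. Cutting it at one of these vertices gives two
self-avoiding walks. Hence:
\begin{equation}\label{Delta}
\Delta(m):=\sum_{\ell>m}\ell\,\pi_\ell\,\mu^{-\ell}
\le2\sum_{\norm z\ge c\,m^{1/d}}G(z)^2
=\bigo\bigl(m^{(4-d)/d}\bigr)=\bigo\bigl(m^{-1/5}\bigr).
\end{equation}

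Given $m$, we set:
\[
r=\lceil m^{1/10}\rceil,\qquad L=rm,\qquad\epsilon=1/\lceil m^{1/30}\rceil.
\]
A \emph{connector} is a uniform element of $\mathcal S_L$. Its two ends are
almost independent.

\begin{lemma}\label{lem:mix}
The joint law of the first $m$ steps and the last $m$ steps of a connector is
within total variation distance $\bigo(m^{-1/10})$ of the product of its
marginals.
\end{lemma}

\begin{proof}
An \emph{$i$-chain} is a word made of $i$ blocks from $\mathcal S_m$, any two
consecutive blocks forming a self-avoiding word. Give each word of length $t$
the weight $\mu^{-t}$, and let $Y_i$ be the total weight of the $i$-chains,
with $Y_0=1$. Self-avoiding words are chains, so $Y_i\ge A_{im}\ge1$.

An $i$-chain that is not self-avoiding contains a polygon, which has length
$\ell>m$ and starts at one of at most $im$ positions. The part before the
polygon consists of a shorter chain and a self-avoiding fragment of a block,
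and so does the part after it. Therefore:
\[
Y_i-A_{im}\le i\,\Delta(m)\,\Bigl(A_*\max_{i'<i}Y_{i'}\Bigr)^2.
\]
By \eqref{Delta}, $r\Delta(m)=\bigo(m^{-1/10})$. For large $m$, induction gives
$Y_i\le2A_*$ for all $i\le r$, and then:
\begin{equation}\label{chains}
Y_r-A_L=\bigo(m^{-1/10}).
\end{equation}

Define a matrix $T$ indexed by $\mathcal S_m$ by $T(x,y)=\mu^{-m}$ if $xy$ is
self-avoiding, and $T(x,y)=0$ otherwise. The weight of the $i$-chains with
first block $x$ and last block $y$ is $\mu^{-m}T^{i-1}(x,y)$. As $Y_i\ge1$ for
all $i$, the spectral radius of $T$ is at least~$1$. Let $v$ be a nonnegative
unit eigenvector for the spectral radius, and let $\Pi=I-vv^{\mathsf T}$. We
have $\Pi Tv=0$, hence $\Pi T=\Pi T\Pi$ and:
\[
T^{r-1}=v\,(v^{\mathsf T}T^{r-1})+(\Pi T)^{r-1}.
\]
The squared Frobenius norm of $T$ is $c_{2m}\mu^{-2m}=A_{2m}$, and
$\norm{v^{\mathsf T}T}_2\ge v^{\mathsf T}Tv\ge1$. By \eqref{A}, for large $m$:
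\[
\norm{\Pi T}_F^2=\norm T_F^2-\norm{v^{\mathsf T}T}_2^2\le A_{2m}-1\le1/2.
\]
The sum of the absolute values of the entries of a matrix is at most $c_m$
times its Frobenius norm. So $\mu^{-m}T^{r-1}$ is within entrywise $\ell^1$
distance $A_*2^{-(r-1)/2}$ of a nonnegative matrix of rank one.

With \eqref{chains} and $A_L\ge1$, this shows that the joint law in the
statement is within $\bigo(m^{-1/10})$ of a nonnegative matrix of rank one.
After normalization, that matrix is a product probability measure. Its
marginals are within $\bigo(m^{-1/10})$ of the true ones, and the lemma
follows.
\end{proof}

Say that $x$ \emph{fits} $w$ if the last $m$ steps of $x$ followed by the first
$m$ steps of $w$ form a self-avoiding word. For self-avoiding words $x$ and $y$
of length at least $m$, and a random connector $w$, define:
\begin{gather*}
g^+(x)=\epsilon+\PP(x\text{ fits }w),\qquad
g^-(y)=\epsilon+\PP(w\text{ fits }y),\\
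p(x,y)=\PP(xwy\text{ is self-avoiding}).
\end{gather*}
The weights $g^\pm$ lie in $[\epsilon,2]$. We never compute them: one connector
is enough to flip a coin of bias $g^+(x)/2$ or $g^-(y)/2$.

\begin{lemma}\label{lem:connect}
For large $m$, and all $x$ and $y$:
\begin{equation}\label{upper}
p(x,y)\le(1-\epsilon^2/8)\,g^+(x)\,g^-(y).
\end{equation}
If $x$ and $y$ are independent uniform self-avoiding words of given lengths, at
least $m$, then uniformly in these lengths:
\begin{equation}\label{mean}
\EE\bigl(g^+(x)\,g^-(y)-p(x,y)\bigr)=\bigo(\epsilon).
\end{equation}
\end{lemma}

\begin{proof}
Let $\tilde p(x,y)\ge p(x,y)$ be the probability that $x$ fits $w$ and $w$ fits
$y$. By Lemma~\ref{lem:mix}, for large $m$:
\[
\bigl|\tilde p(x,y)-(g^+(x)-\epsilon)(g^-(y)-\epsilon)\bigr|\le\epsilon^2/2.
\]
It follows that $\epsilon^2/2\le g^+g^--\tilde p\le4\epsilon$. As
$g^+g^-\le4$, this proves \eqref{upper}.

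It remains to bound $\EE(\tilde p-p)$, the probability that both junctions fit
while $xwy$ is not self-avoiding. In this event, $xwy$ contains a polygon that
straddles a junction and has length $\ell>m$. There are at most $2\ell$
positions for it. The rest of the word consists of at most three self-avoiding
fragments. If $N$ is the total length, there are thus at most
$\sum_{\ell>m}2\ell\,\pi_\ell A_*^3\mu^{N-\ell}$ such triples $(x,w,y)$, out of
at least $\mu^N$. Hence $\EE(\tilde p-p)\le2A_*^3\Delta(m)=\bigo(\epsilon)$.
\end{proof}

\subsection{The amplified dimerization algorithm}

A test for self-avoidance that reads both halves would already cost $n\log n$
over the whole recursion. We therefore store a word $xwy$ as a node with
pointers to $x$, $w$ and $y$ and with their lengths and displacements.
Connectors and the words at the leaves are stored as arrays of vertices. The
trees will be balanced, so any vertex of a word of length $N$ is available in
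time $\bigo(\log N)$.

\begin{lemma}\label{lem:test}
Let $x$, $w$, $y$ be independent uniform self-avoiding words of given lengths,
with sum $N$, stored in this way. A deterministic test decides whether $xwy$ is
self-avoiding in average time $\bigo(N^{1-1/(d+3)}\log N)$.
\end{lemma}

\begin{proof}
Let $R=\lceil N^{1/(d+3)}\rceil$. Cut the three pieces into $\bigo(N/R)$
segments of at most $R$ steps. For each piece, sort the segments according to
the cell of a grid of mesh $2R$ that contains their first vertex. Two segments
can meet only if their cells are equal or touch each other. We list all such
pairs of segments from different pieces, and compare them vertex by vertex.
This costs $\bigo((N/R)\log N)$, plus $\bigo(R^2\log N)$ for each pair.

The first (or last) $i$ steps of a uniform word of $\mathcal S_t$ have
displacement $z$ with probability at most
$c_i(z)c_{t-i}/c_t\le A_*c_i(z)\mu^{-i}$. The sum over $i$ is at most
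$A_*G(z)$. Consider two of the pieces, and condition on $w$ if they are $x$ and
$y$. The average number of pairs of vertices, one in each piece, with a
prescribed difference is at most
\[
A_*^2\sup_{z'}\sum_zG(z)\,G(z'-z)\le A_*^2B.
\]
The first vertices of a listed pair are within distance $4R$ in each
coordinate, so there are $\bigo(R^d)$ listed pairs on average. The total cost
is $\bigo\bigl((N/R+R^{d+2})\log N\bigr)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:saw}]
Let $\delta=1/(4D(d+3))$ and let $N_0$ be a large constant. For $N\ge N_0$, put
$m_N=\lceil N^\delta\rceil$, and write $L_N$, $\epsilon_N$, $g_N^\pm$ and $p_N$
for the corresponding objects. Set also $g_0^\pm=1$ and $m_0=L_0=0$. Since
$L_N\le m_N^2$, dimerization produces a connector of length $L_N$ in average
time $\bigo(\sqrt N)$.

\medskip\noindent\emph{The algorithm.}
The procedure $\mathsf{Walk}(N,a,b)$ will return a word $x\in\mathcal S_N$ with
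probability proportional to $g_a^-(x)\,g_b^+(x)$. The sampler is
$\mathsf{Walk}(n,0,0)$.
\begin{itemize}
\item If $N<N_0$ or $N^{2D}\le\max(a,b)$, the call is a \emph{leaf}. Draw
$x\in\mathcal S_N$ by dimerization, accept it with probability
$g_a^-(x)g_b^+(x)/4$, and repeat until acceptance.
\item Otherwise, write $N-L_N=N'+N''$ with $N'=\lfloor(N-L_N)/2\rfloor$, and
repeat the following \emph{attempt} until it succeeds. Draw
$x=\mathsf{Walk}(N',a,N)$ and $y=\mathsf{Walk}(N'',N,b)$ independently.
Consider the trial that draws a connector $w\in\mathcal S_{L_N}$ and returns
$xwy$ if this word is self-avoiding. Run this trial once, amplified by the
factor $1/\bigl(g_N^+(x)g_N^-(y)\bigr)$.
\end{itemize}
The amplification is that of Lemma~\ref{lem:amp}(i), with $\gamma=1/4$ and
$s=g_N^+(x)g_N^-(y)/4\ge\epsilon_N^2/4$. It is valid by \eqref{upper}, and it
uses $\bigo(\epsilon_N^{-4})=\bigo(N^\delta)$ trials and flips on average,
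whatever $x$ and $y$ are.

In the second case, $N'$ and $N''$ lie in $[N/3,N/2]$, while $m_a$, $m_b$ and
$m_N$ are at most $\lceil\sqrt N\rceil\le N/3$. All the weights are therefore
well defined, and we have $g_a^-(xwy)=g_a^-(x)$ and $g_b^+(xwy)=g_b^+(y)$.

\medskip\noindent\emph{Exactness.}
Leaves have the required law. By induction, an attempt returns a given
self-avoiding word $xwy$ with probability proportional to
\[
g_a^-(x)g_N^+(x)\cdot g_N^-(y)g_b^+(y)\cdot
\frac{1}{c_{L_N}\,g_N^+(x)g_N^-(y)}
=\frac{g_a^-(xwy)\,g_b^+(xwy)}{c_{L_N}},
\]
as required.

\medskip\noindent\emph{Number of attempts.}
Let $w$, $x$, $w'$ be independent and uniform in $\mathcal S_{L_a}$,
$\mathcal S_N$ and $\mathcal S_{L_b}$. Then:
\begin{equation}\label{norm}
\EE\bigl(g_a^-(x)g_b^+(x)\bigr)\ge\PP(wxw'\text{ is self-avoiding})
\ge A_*^{-3}.
\end{equation}
In particular, the output of every call has density at most $4A_*^3$ with
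respect to the uniform law. Given $x$ and $y$, an attempt fails with
probability $1-p_N(x,y)/\bigl(g_N^+(x)g_N^-(y)\bigr)$. By \eqref{norm} and
\eqref{mean}, its overall probability of failure is at most
\[
A_*^6\,\EE\Bigl(g_a^-(x)\,g_b^+(y)\bigl(g_N^+(x)g_N^-(y)-p_N(x,y)\bigr)\Bigr)
=\bigo(\epsilon_N)=\bigo(N^{-\delta/30}),
\]
where the expectation is over uniform $x$ and $y$.

The parameters $(N,a,b)$ form a deterministic binary tree. The average number
of calls to a node is the product, over its proper ancestors, of the inverse
success probabilities. Lengths at least double from a node to its parent. For
large $N_0$, the failure probabilities along any branch thus add up to at most
$1/2$. So each node is called at most twice on average, and each internal node
makes at most two attempts in total on average.

\medskip\noindent\emph{Cost.}
By Lemma~\ref{lem:test} and the bound on densities, an attempt costs on
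average, apart from its two recursive calls:
\[
\bigo\Bigl(N^\delta\bigl(\sqrt N+N^{1-1/(d+3)}\log N\bigr)\Bigr)
=\bigo(N^{1-\delta}).
\]
By \eqref{norm}, a leaf costs $\bigo(1+\sqrt a+\sqrt b)$. There are at most $n$
leaves, and each internal node passes its length, as a parameter $a$ or $b$, to
exactly two of them. We charge these square roots to that node. Finally, the
nodes with length in $[2^i,2^{i+1})$ occupy disjoint parts of the output word,
so there are at most $n2^{-i}$ of them. The average total cost is therefore
\[
\bigo\Bigl(n+\sum_{i\ge0}n\,2^{-i}\,2^{i(1-\delta)}\Bigr)=\bigo(n).\qedhere
\]
\end{proof}

The proof uses $d\ge5$ in an essential way, through \eqref{A} and
\eqref{Delta}. It says nothing about self-avoiding walks in lower dimensions.

\section{Applications}
\label{sec:appl}

We now apply Theorem~\ref{thm:main} to constrained random walks.
Corollary~\ref{cor:power} is not suitable here, because a walk that has
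travelled unusually far is much more likely to survive than a typical one. We
use levels that bound both time and distance. In this section, $\norm\cdot$ is
the maximum norm, and $c$ and $C$ are positive constants, depending on the
model, that may change from line to line.

Consider $k$ independent walks on $\Z^d$ with fixed starting points. Their
steps take finitely many values, with rational probabilities, zero mean and
nondegenerate covariance. A \emph{constraint} is a property of $k$-tuples of
finite paths that can be tested in linear time and is preserved when any of the
paths is replaced by a prefix. For each walk, let $T_j$ be the first time its
norm is at least $2^j$. Let $E_j$ be the event that the walks, each stopped at
its own time $T_j$, satisfy the constraint, and let $f_j=\PP(E_j)$. For $l>j$,
let $q(j,l)$ be the supremum of the conditional probability of $E_l$ given
initial paths that end no later than $T_j$. Set $q(j,j)=1$.

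\begin{lemma}\label{lem:clock}
Assume that, for all $j<l$:
\begin{enumerate}
\item[(a)] $f_{j+1}\ge cf_j>0$;
\item[(b)] $q(j,l)\le C\,2^{l-j}f_l/f_j$;
\item[(c)] the constraint holds up to time $4^{j+1}$ with probability at least
$cf_j$.
\end{enumerate}
Then $k$ walks of length $n$, conditioned on the constraint, can be sampled
exactly in average time $\bigo(n)$.
\end{lemma}

\begin{proof}
Let $4^K\le n<4^{K+1}$, with $K\ge1$. At level $0$ the walks have length $0$.
At level $j$, for $0<j<K$, each walk is stopped at time $\min(T_j,4^j)$. At
level $K$ they have length $n$. The program dies if the constraint fails, and
stage $j$ costs $\bigo(4^j)$.

Start from a state $x$ of level $j$ and suppose that level $l>j$ is reached.
The constraint then holds up to the times $\min(T_l,4^l)$. Let $i$ be the first
index in $[j,l)$ such that some walk has $T_{i+1}>2^{l+i+1}$, and let $i=l$ if
there is none. If $i>j$, all the walks have $T_i\le2^{l+i}\le4^l$, so $E_i$
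holds. If $i<l$, then after time $T_i$ (or after the state $x$, if $i=j$), some
walk keeps a norm below $2^{i+1}$ for $2^{l-i}4^i$ more steps. This has
conditional probability at most $C\exp(-c\,2^{l-i})$. By (a) and (b):
\[
h_{j,l}(x)\le C\sum_{i=j}^l\exp(-c\,2^{l-i})\,q(j,i)\le C\,2^{l-j}f_l/f_j.
\]
For $j=0$, the same argument applies with $\PP(E_i)=f_i$ in place of $q(0,i)$,
and gives $F_l\le Cf_l$. Conversely, $F_l\ge f_l$ for $l<K$, and $F_K\ge cf_K$
by (c). Hence \eqref{hyp} holds with $\theta=2$, and Theorem~\ref{thm:main}
applies with $\lambda=4$.
\end{proof}

\subsection{Walks in convex cones}

Let $\Omega\ne\mathbb R^d$ be an open convex cone, in which membership of a
lattice point can be tested in constant time. Let $\omega$ be a walk as above,
started at $x\in\Omega$, and let $\tau$ be its exit time from $\Omega$.
\citet{DW15,DW19} prove that
\[
\PP_x(\tau>t)=(V(x)+o(1))\,t^{-\alpha}
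\]
for some $\alpha>0$, where $V(x)>0$ if $x$ is deep enough inside the cone. For
such $x$, the law of $\omega(t)/\sqrt t$ given $\tau>t$ converges to a law with
positive density on $\Omega$. We also use the bound of \citet{McC}, recalled in
\citet{DW19}: for $0<\beta<2\alpha$ and all $y\in\Omega$,
\begin{equation}\label{mcc}
\EE_y\Bigl(\max_{t\le\tau}\norm{\omega(t)}^\beta\Bigr)
\le C_\beta\bigl(1+\norm y^\beta\bigr).
\end{equation}

\begin{proposition}\label{prop:cone}
If $V(x)>0$, the walk from $x$ conditioned to stay in $\Omega$ for $n$ steps
can be sampled exactly in average time $\bigo(n)$.
\end{proposition}

This covers wedges of angle at most $\pi/2$, narrow circular cones and any
fixed number of vicious walkers, all of which appear in \citet{BS}.

\begin{proof}
We show that $f_j$ has order $4^{-\alpha j}$. The lower bound holds because
$E_j$ contains the event $\{\tau>4^j,\ \norm{\omega(4^j)}\ge2^j\}$.

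For the upper bound, let $j$ be large and suppose that $E_j$ holds and
$\tau\le4^j$. There is a first $i\in[0,j)$ such that the norm reaches
$2^{(i+1+j)/2}$ by time $4^{i+1}$. The norm stays below $2^{(i+j)/2}$ up to
time $4^i$, so $\tau>T_j>4^i$. Moreover, the walk moves by at least
$c\,2^{(i+j)/2}$ at some time between $4^i$ and $4^{i+1}$. Hoeffding's maximal
inequality gives:
\[
f_j\le C\,4^{-\alpha j}+C\sum_{i<j}4^{-\alpha i}\exp(-c\,2^{j-i})
\le C\,4^{-\alpha j}.
\]
Conditions (a) and (c) follow. By \eqref{mcc} and Markov's inequality,
$q(j,l)\le C\,2^{-\beta(l-j)}$. Choosing $\beta\ge2\alpha-1$ gives (b).
\end{proof}

\subsection{Mutually avoiding walks}

Let $d\ge2$ and $k\ge2$. We consider $k$-tuples of nearest-neighbour walks on
$\Z^d$, starting at the points $(a,0,\dotsc,0)$ for $1\le a\le k$, no two of
which share a vertex. This is problem (P2) of \citet{BS}.

\begin{theorem}\label{thm:avoid}
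For all $d\ge2$ and $k\ge2$, an exactly uniform $k$-tuple of mutually avoiding
walks of length $n$ on $\Z^d$ can be sampled in average time $\bigo(n)$.
\end{theorem}

In the plane, the exponent $(4k^2-1)/24$ of anticipated rejection for $k\ge3$
is thus replaced by~$1$. The proof uses neither the values of the intersection
exponents nor their existence, and it applies equally in dimension~$3$.

Conditions (a)--(c) come from a \emph{separation} argument. Such arguments are
classical for two walks \citep{Lawler}. We give one for $k$ walks, following
the scheme that \citet{Kesten} introduced for percolation. The standard random
walk estimates that we use can be found in \citet{LL}.

Let $S_j=\{z\in\Z^d:\norm z=2^j\}$. A path of length $t$ has weight
$(2d)^{-t}$, and weights of tuples are products. Consider $k$ disjoint paths
whose last vertices, the \emph{tips}, lie on $S_j$. They form an \emph{outward}
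tuple at $S_j$ if all other vertices are strictly inside $S_j$, and an
\emph{inward} tuple if all other vertices are strictly outside. The tuple is
\emph{$\delta$-separated} if each tip is at distance at least $\delta2^j$ from
the other paths.

\begin{lemma}\label{lem:tubes}
There is $\delta_0\in(0,1/(2k+2)]$ such that each of the following holds for
all large enough $j$.
\begin{enumerate}
\item[(i)] For every $\epsilon>0$ there is $\delta\in(0,1/2)$ with this
property. Start $k$ independent walks anywhere on $S_{j-1}$, or anywhere on
$S_{j+1}$, and stop them on $S_j$. The probability that they all reach $S_j$,
and that one of them comes within $\delta2^j$ of the tip of another, is at most
$\epsilon$.
\item[(ii)] For every $\delta>0$ there is $c(\delta)>0$ with this property. A
$\delta$-separated outward tuple at $S_j$, continued by independent walks up to
$S_{j+1}$, is disjoint and $\delta_0$-separated with probability at least
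$c(\delta)$. The same holds for an inward tuple continued up to $S_{j-1}$, with
the continuations required to avoid $S_{j+1}$.
\item[(iii)] Take an outward tuple at $S_{j-1}$ and an inward tuple at $S_j$,
both $\delta_0$-separated. For some matching of their tips, the tuples of paths
that join matched tips, avoid $S_{j+1}$ and leave the $k$ resulting paths
disjoint have total weight at least $c\,2^{-jk(d-2)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Condition on the tip $z$ of one walk. For $t\le2^{j-1}$, each side of $S_j$
contains a ball of radius $t/4$ centred at distance $t$ from $z$. If $t$
exceeds a constant, another walk at distance $t$ from $z$ therefore hits $S_j$,
before coming within $t/2$ of $z$, with probability at least $c$. Applying this
to the dyadic values of $t$ between $\delta2^{j+1}$ and $2^{j-1}$ bounds the
probability by $C\delta^c$.

(ii) Rescale $S_j$ to the unit sphere, and fix once and for all a set $U$ of
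$k$ points on this sphere. As $d\ge2$, we can move the tips continuously along
the sphere, keeping them distinct, until they occupy $U$ in some order. Let
$z_a(t)$ be such a motion, constant for $t\ge1/2$. Consider, for
$0\le t\le1.1$, the curves $(1+t)z_a(t)$ in the outward case and
$(1-t/2)z_a(t)$ in the inward case.

These curves are disjoint, since the norm determines $t$. Each of them meets
the closed side of the sphere that contains the old paths only at its own tip.
Thin enough tubes around them are therefore disjoint, and each tube avoids the
other $k-1$ old paths. Near the target sphere the curves are fixed radial
segments. Walks that follow the tubes thus end up $\delta_0$-separated, where
$\delta_0$ depends only on $U$.

By Donsker's theorem, a walk follows a fixed tube with probability bounded
below for large $j$. The same tubes serve for all nearby positions of the tips.
By compactness, finitely many systems of tubes suffice for each $\delta$.

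(iii) Use the outward curves for $0\le t\le1$, with $U$ replaced by the
rescaled tips of the inward tuple. Thin tubes now avoid the other paths at both
ends. By compactness, we may again use finitely many systems of tubes, and each
tube contains the ball of radius $\eta2^j$ around its target tip $z$, for a
fixed $\eta>0$. With probability at least $c$, a walk follows its tube until it
first comes within $\eta2^{j-1}$ of $z$. The total weight of the paths from
there to $z$ inside the ball is a value of the Green function of the ball,
which is at least $c\,2^{-j(d-2)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:avoid}]
Disjointness can be tested in linear time by radix sorting, so it suffices to
check the conditions of Lemma~\ref{lem:clock}. Let $\rho=c(\delta_0)$ and
$\epsilon=\rho\,2^{-k(d-2)-1}$. Let $\delta$ be given by
Lemma~\ref{lem:tubes}(i), and let $j_0$ be large enough for that lemma to apply
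from $j_0$ on.

\medskip\noindent\emph{Outward separation.}
Let $f_j^\delta$ be the probability that the walks stopped on $S_j$ are
disjoint and $\delta$-separated. For large $j$ we have $f_j^{\delta_0}>0$: let
walk $a$ take $\lfloor(k+1-a)2^j/(k+1)\rfloor$ steps in the second coordinate
direction, and then go straight in the first. By Lemma~\ref{lem:tubes}(i) and
(ii), for $j>j_0$ and $0\le m\le j-j_0$:
\[
f_j\le f_j^\delta+\epsilon f_{j-1},\qquad
f_{j+1}^{\delta_0}\ge c(\delta)\,\rho^m f_{j-m}^\delta,\qquad
f_{j+1}^{\delta_0}\ge c\,\rho^j.
\]
We iterate the first inequality and use $\epsilon\le\rho/2$ to get:
\begin{equation}\label{sep}
f_j\le\sum_{m<j-j_0}\epsilon^mf_{j-m}^\delta+\epsilon^{j-j_0}
\le Cf_{j+1}^{\delta_0}.
\end{equation}
This proves (a), since finitely many values of $j$ only affect the constants.
Together with Lemma~\ref{lem:tubes}(ii), it also gives:
\begin{equation}\label{crude}
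f_l\ge c\,\rho^{l-j}f_j\qquad(l>j).
\end{equation}
Given a $\delta_0$-separated tuple at $S_{j+1}$, with probability at least $c$
every walk stays within $\delta_02^{j+1}/3$ of its tip for $4^{j+1}$ more
steps. The walks then remain disjoint. So \eqref{sep} proves (c) as well.

\medskip\noindent\emph{Inward separation.}
For $i<l$, let $W(i,l)$ be the total weight of the inward tuples at $S_i$ whose
paths start on $S_l$ and then stay strictly inside $S_l$. Let $W^\delta(i,l)$
be the weight of those that are $\delta$-separated. There are
$\bigo(2^{l(d-1)})$ points on $S_l$. From each of them, a walk reaches
$S_{l-1}$ before returning to $S_l$ with probability $\bigo(2^{-l})$, by the
gambler's ruin estimate. Hence $W(l-1,l)\le C\,2^{lk(d-2)}$.

Let $j\ge j_0+3$ and $l\ge j+2$. Cut the paths at their first visit to
$S_{i+1}$ and apply Lemma~\ref{lem:tubes}(i). For $j<i\le l-2$, this gives:
\[
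W(i,l)\le W^\delta(i,l)+\epsilon\,W(i+1,l).
\]
By Lemma~\ref{lem:tubes}(ii), we also have
$W^{\delta_0}(j,l)\ge c(\delta)\rho^{\,i-j-1}W^\delta(i,l)$. Iterating as
before, we obtain:
\begin{equation}\label{insep}
W(j+1,l)\le C\,W^{\delta_0}(j,l)+C\,\epsilon^{l-j}\,2^{lk(d-2)}.
\end{equation}

\medskip\noindent\emph{Gluing.}
Start $k$ walks at any points of norm at most $2^j$, stop them on $S_l$, and
cut each of them at its last visit to $S_{j+1}$. If the walks are disjoint, the
final parts, reversed, form a tuple counted by $W(j+1,l)$. The weights of the
possible initial parts of one walk add up to a value of the Green function
killed on $S_l$, at two points at distance at least $2^j$. This value is at
most $C(l-j)2^{-j(d-2)}$; the factor $l-j$ is needed only for $d=2$. Thus:
\begin{equation}\label{qup}
q(j,l)\le C\,(l-j)^k\,2^{-jk(d-2)}\,W(j+1,l).
\end{equation}

In the other direction, cut the original walks, stopped on $S_l$, at their
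first visit to $S_{j-1}$ and at their last visit to $S_j$. This decomposition
is unique. By Lemma~\ref{lem:tubes}(iii), with a loss of at most $k!$ for the
labelling of the paths:
\begin{equation}\label{glue}
f_l\ge c\,f_{j-1}^{\delta_0}\,2^{-jk(d-2)}\,W^{\delta_0}(j,l).
\end{equation}
By \eqref{sep}, $f_{j-1}^{\delta_0}\ge cf_{j-2}\ge cf_j$. Combining
\eqref{insep}, \eqref{qup} and \eqref{glue}, and then \eqref{crude}, we find:
\[
q(j,l)\le C\,(l-j)^k\Bigl(\frac{f_l}{f_j}+(\rho/2)^{l-j}\Bigr)
\le C\,(l-j)^k\,\frac{f_l}{f_j}.
\]
This implies (b) for $j\ge j_0+3$ and $l\ge j+2$. The case $l=j+1$ follows from
(a). For smaller $j$, we use $q(j,l)\le q(j_0+3,l)$ when $l$ is large, and
adjust the constant for the finitely many remaining pairs.
\end{proof}

\end{document}
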